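# Short proofs of the Gardner–Zhang inequality and its discrete analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez, Lucas and Martín Goñi reproved the Gardner–Zhang inequality, which implies Zhang's projection inequality, and established two discrete analogues of it. We derive the continuous inequality from one set inclusion and one application of the classical Brunn–Minkowski inequality. Each discrete analogue then follows by applying the continuous inequality to one explicit convex body. Neither Berwald's inequality nor a discrete Brunn–Minkowski inequality is used. We obtain the first analogue in a stronger, pointwise form, and the second with an explicit optimal constant.

## 1. Statements and earlier proofs

Let $n\ge2$ and $d=n-1$; the case $n=1$ is a direct computation. Write points of $\mathbb R^n$ as $(y,t)\in\mathbb R^d\times\mathbb R$, put $\pi(y,t)=y$, and identify $\mathbb R^d$ with $e_n^\perp$. In either space, $|X|$ denotes volume and $G(X)$ the number of integer points of $X$. Let $\mu$ be the product of counting measure on $\mathbb Z^d$ and Lebesgue measure on $\mathbb R$. Set

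$$
X_r=X\cap(X+re_n),\qquad Q=[-\tfrac12,\tfrac12]^d,\qquad C=(-1,1)^d,\qquad c_n=\binom{2n}{n}n^{-n}.
$$

Throughout, $K\subset\mathbb R^n$ is a convex body, that is, a compact convex set with interior points. If $\ell(y)$ is the length of its vertical chord over $y$, its Steiner symmetral is the convex body

$$
S=\{(y,t):y\in\pi K,\ |t|\le \ell(y)/2\}.
$$

**Theorem A.** For every $r\ge0$,

$$
|K_r|\le |K|\Big(1-\frac{r|\pi K|}{n|K|}\Big)_+^n. \tag{1}
$$

Consequently,

$$
c_n\int_0^\infty nr^{n-1}|K_r|\,dr\le\frac{|K|^{n+1}}{|\pi K|^n}. \tag{2}
$$

For the discrete statements put

$$
N=G(\pi K),\qquad U=\mu(S+C),\qquad W=G(S+C)+G(\pi K+C).
$$

We assume only that $N\ge1$, so that the quotients below are defined.

**Theorem B.** For every $r\ge0$,

$$
\mu(K_r)\le U\Big(1-\frac{rN}{nU}\Big)_+^n. \tag{3}
$$

Consequently,

$$
c_n\int_0^\infty nr^{n-1}\mu(K_r)\,dr\le\frac{U^{n+1}}{N^n}. \tag{4}
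$$

**Theorem C.** We have

$$
c_n\,2^n\sum_{x\in S\cap\mathbb Z^n}|x_n|^n<\frac{W^{n+1}}{N^n}, \tag{5}
$$

and $c_n$ cannot be replaced by a larger constant depending only on $n$.

Inequalities (2) and (4) are Theorems 1.1 and 1.2 of [ALM]. There, (4) is proved under the additional hypothesis that a longest vertical chord of $K$ lies over the origin.

Theorem 1.7 of [ALM] states, under a similar hypothesis, that there is an $m>1$ with $m\ge M:=\max\{x_n:x\in S\cap\mathbb Z^n\}$ such that

$$
\frac{(n+1)B_m(1)^{n+1}}{B_m(n+1)}\;2^n\sum_{x\in S\cap\mathbb Z^n}|x_n|^n\le\frac{W^{n+1}}{N^n}. \tag{6}
$$

Here, with $0^0=1$,

$$
B_m(p)=\sum_{k=0}^{\lfloor m\rfloor}\frac pm\Big(1-\frac km\Big)^{d}\Big(\frac km\Big)^{p-1}.
$$

Theorem C gives (6) for every sufficiently large $m$, and so contains that theorem. In Section 5 we also prove (6) for the particular $m$ constructed in [ALM].

### Earlier proofs

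**The continuous inequality.** Inequality (2) is due to Gardner and Zhang [GZ]. Integrated over all directions, it gives Zhang's projection inequality [Zh]. Both [GZ] and [ALM] prove it using Berwald's reverse Hölder inequality for concave functions.

The shortest earlier proof I know goes through (1); see Langharst, Roysdon and Zvavitch [LRZ, §2]. One proves that $r\mapsto|K_r|^{1/n}$ is concave on its support, proves Matheron's formula $\frac{d}{dr}|K_r|\big|_{r=0^+}=-|\pi K|$, and compares the concave function with its tangent line.

**The first discrete analogue.** In [ALM], (4) is deduced from the discrete Berwald inequality of [ALY], whose proof uses the discrete Brunn–Minkowski inequality of [IYZ].

The simplest earlier route I know is that of Alonso-Gutiérrez and Sánchez-Loscertales [AS]. They derive the discrete Berwald inequality from the continuous one, which also removes the hypothesis on the longest chord. This route passes from Brunn–Minkowski to Berwald, then to discrete Berwald, and finally to (4) through identities for the moments of $\ell$.

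**The second discrete analogue.** The only proof of (6) I know is in [ALM, §5]. It constructs $m$, uses the discrete Brunn–Minkowski inequality to find a crossing point for two counting functions and a model function, and then proves a further inequality of Berwald type.

### What is new

1. The proof of Theorem A is one chain of volume inequalities. It needs neither the concavity of $|K_r|^{1/n}$ nor the derivative of $|K_r|$. The statement is known, and the saving over the tangent-line proof is modest.
2. Theorem B is Theorem A for the body $S+Q$. This eliminates both Berwald inequalities and the moment identities. The pointwise bound (3) appears to be new.
3. Theorem C is Theorem A for a body whose horizontal sections are cubes. This eliminates the implicit parameter, the crossing argument and the hypothesis on the longest chord. The explicit inequality (5) appears to be new.

The tools are standard. Section 2 combines the basic inclusion for inner parallel bodies with the usual derivation of Minkowski's first inequality (see [Sch, §§3.1, 7.2]). The lemma in Section 3 is folklore. It was used in [ALY, §3] to transfer Rogers–Shephard inequalities to the lattice, and we use it in the same way.

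The only theorem we quote, which also underlies all the earlier proofs, is the **Brunn–Minkowski inequality** [Sch, Theorem 7.1.1]: for nonempty compact convex $X,Y\subset\mathbb R^k$,

$$
|X+Y|^{1/k}\ge|X|^{1/k}+|Y|^{1/k}.
$$

## 2. Proof of Theorem A

We may assume $K_r\ne\emptyset$. Let $I$ be the segment $[-re_n,0]$. If $x\in K_r$, then $x$ and $x-re_n$ lie in $K$, so by convexity

$$
K_r+I\subset K.
$$

Hence, for $\varepsilon>0$,

$$
\begin{aligned}
(1+\varepsilon)^n|K|=|K+\varepsilon K|
&\ge|K+\varepsilon K_r+\varepsilon I|\\
&\ge|K+\varepsilon K_r|+\varepsilon r|\pi K|\\
&\ge\big(|K|^{1/n}+\varepsilon|K_r|^{1/n}\big)^n+\varepsilon r|\pi K|.
\end{aligned}
$$

The second inequality holds because adding $\varepsilon I$ lengthens each vertical chord by $\varepsilon r$, and $K+\varepsilon K_r$ contains a translate of $K$. The third is Brunn–Minkowski.

The two ends are polynomials in $\varepsilon$ with the same constant term. Comparing their linear terms gives

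$$
n|K|\ge n|K|^{1-1/n}|K_r|^{1/n}+r|\pi K|,
$$

which rearranges to (1). Inequality (2) follows from the beta integral

$$
c_n\int_0^\infty nr^{n-1}\,V\Big(1-\frac{rA}{nV}\Big)_+^n dr=\frac{V^{n+1}}{A^n}\qquad(V,A>0). \tag{7}
$$

∎

## 3. Proof of Theorem B

**Lemma.** For every compact $X\subset\mathbb R^d$,

$$
G(X)\le|X+Q|\le G(X+C). \tag{8}
$$

For every compact $X\subset\mathbb R^n$,

$$
\mu(X)\le|X+Q|\le\mu(X+C). \tag{9}
$$

*Proof.* The unit cubes $z+Q$, $z\in\mathbb Z^d$, tile $\mathbb R^d$. Those with $z\in X$ lie in $X+Q$. Those whose interior meets $X+Q$ cover $X+Q$ up to a null set, and their centres lie in $X+Q-\operatorname{int}Q=X+C$. This proves (8). To get (9), apply (8) to each horizontal section and integrate over the height. ∎

*Proof of Theorem B.* Let $L=S+Q$, a convex body. By the lemma,

$$
|L|\le U,\qquad |\pi L|=|\pi K+Q|\ge N.
$$

The vertical chords of $K_r$ and $S_r$ over $y$ both have length $(\ell(y)-r)_+$. Also, $S_r+Q$ lies in both $L$ and $L+re_n$. Therefore (9), and (1) for $L$, give

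$$
\mu(K_r)=\mu(S_r)\le|S_r+Q|\le|L_r|
\le|L|\Big(1-\frac{r|\pi L|}{n|L|}\Big)_+^n
\le U\Big(1-\frac{rN}{nU}\Big)_+^n.
$$

This is (3), and (4) follows from (7). ∎

## 4. Proof of Theorem C

For integers $0\le k\le M$ put

$$
D_k=\{y:(y,k)\in S\},\qquad F_k=|D_k+Q|.
$$

Since $S$ is convex and symmetric about $e_n^\perp$, we have $\pi K=D_0\supset\dots\supset D_M\ne\emptyset$, and $D_k\supset\frac12(D_{k-1}+D_{k+1})$ for $0<k<M$. So the sequence $F_k^{1/d}$ is positive and nonincreasing, and it is concave by Brunn–Minkowski. By (8) and the symmetry of $S$,

$$
F_0\ge N,\qquad
2\sum_{k=0}^M F_k\le W,\qquad
\sum_{x\in S\cap\mathbb Z^n}|x_n|^n\le2\sum_{k=1}^Mk^nF_k. \tag{10}
$$

In the middle inequality, the term $G(\pi K+C)$ of $W$ supplies the second copy of level $0$.

Define $b$ on $[0,M+\frac12]$ by setting $b(k+\frac12)=F_k^{1/d}$, interpolating linearly, and keeping $b$ constant on $[0,\frac12]$. Then $b$ is positive, nonincreasing and concave. Hence

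$$
Z=\{(y,t):0\le t\le M+\tfrac12,\ y\in b(t)Q\}
$$

is a convex body, with $|\pi Z|=F_0\ge N$.

The function $b^d$ is convex between consecutive nodes, so the trapezoid rule bounds its integral from above:

$$
|Z|\le\frac{F_0}2+\sum_{k=1}^M\frac{F_{k-1}+F_k}2
=\sum_{k=0}^MF_k-\frac{F_M}2<\frac W2.
$$

Since $b$ is nonincreasing, $Z_r=Z\cap\{t\ge r\}$, and $b^d\ge F_k$ on $[k-\frac12,k+\frac12]$ for $1\le k\le M$. By Fubini's theorem and the convexity of $t^n$,

$$
\int_0^\infty nr^{n-1}|Z_r|\,dr=\int_0^{M+1/2}t^nb(t)^d\,dt
\ge\sum_{k=1}^MF_k\int_{k-1/2}^{k+1/2}t^n\,dt
\ge\sum_{k=1}^Mk^nF_k.
$$

Now (10), and (2) for $Z$, yield

$$
c_n2^n\sum_{x\in S\cap\mathbb Z^n}|x_n|^n
\le 2^{n+1}c_n\sum_{k=1}^Mk^nF_k
\le\frac{(2|Z|)^{n+1}}{|\pi Z|^n}
<\frac{W^{n+1}}{N^n}.
$$

This proves (5).

For optimality, take the cone $K=\operatorname{conv}(Q\cup\{e_n\})$. It has $|\pi K|=1$ and $|K_r|=(1-r)_+^n/n$, so (2) is an equality. Apply (5) to $\lambda K$, divide by $\lambda^{2n}$ and let $\lambda\to\infty$. By convergence of Riemann sums, the two sides tend to those of (2), because

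$$
\int_S|2x_n|^n\,dx=\int_{\pi K}\frac{\ell(y)^{n+1}}{n+1}\,dy=\int_0^\infty nr^{n-1}|K_r|\,dr.
$$

Thus $c_n$ cannot be increased. ∎

**Deduction of (6).** The numbers $B_m(p)$ are Riemann sums. As $m\to\infty$,

$$
B_m(1)\to\int_0^1(1-s)^d\,ds=\frac1n,\qquad
\frac{B_m(n+1)}{n+1}\to\int_0^1s^n(1-s)^d\,ds=\frac1{n\binom{2n}{n}}.
$$

So the first factor in (6) tends to $c_n$. Since (5) is strict, (6) holds for all sufficiently large $m$, and in particular for some $m>\max\{M,1\}$. This proves [ALM, Theorem 1.7]. ∎

## 5. Complement: the particular parameter of [ALM]

The statement of [ALM, Theorem 1.7] does not specify $m$. In the nontrivial case $M\ge1$, its proof takes the solution $m>1$ of

$$
2NmB_m(1)=W. \tag{11}
$$

For completeness we recover this choice too. The argument is the classical single-crossing comparison, which [ALM] also uses. It is short here because $F_k^{1/d}$, unlike $G(D_k)^{1/d}$, is always concave.

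**Proposition.** If $M\ge1$, then (11) has a unique solution $m>1$. It satisfies $m\ge M$ and (6).

*Proof.* On $[1,\infty)$, the function $mB_m(1)=\sum_{k\ge0}(1-k/m)_+^d$ increases continuously and strictly from $1$ to $\infty$. Also $W/2\ge F_0+F_M>N$. This gives existence and uniqueness.

Put $h_k=N(1-k/m)_+^d$, and set $F_k=0$ for $k>M$. By (10) and (11),

$$
F_0\ge h_0,\qquad \sum_{k\ge0} F_k\le\sum_{k\ge0} h_k.
$$

Let $j\le M$ be the largest index with $F_j>h_j$, or $j=0$ if there is none. On $\{0,\dots,j\}$ the sequence $F_k^{1/d}-h_k^{1/d}$ is concave and nonnegative at both ends. Hence $F_k\ge h_k$ for $k\le j$, while $F_k\le h_k$ for $k>j$.

If $m<M$, then $j=M$. In that case $F_k\ge h_k$ for all $k$, strictly for $k=M$, which contradicts the inequality between the sums. So $m\ge M$.

The sign pattern also gives

$$
\sum_{k\ge0} k^n(F_k-h_k)\le j^n\sum_{k\ge0}(F_k-h_k)\le0.
$$

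By (10),

$$
2^n\sum_{x\in S\cap\mathbb Z^n}|x_n|^n\le2^{n+1}\sum_{k\ge0} k^nh_k=N(2m)^{n+1}\frac{B_m(n+1)}{n+1}.
$$

Substituting $2m=W/(NB_m(1))$ gives (6). ∎

## References

- **[ALM]** D. Alonso-Gutiérrez, E. Lucas, J. Martín Goñi, *A discrete approach to Zhang's projection inequality*, Canad. J. Math. (2025), doi:10.4153/S0008414X25101624; arXiv:2509.14986. Theorem numbers refer to the arXiv version.
- **[ALY]** D. Alonso-Gutiérrez, E. Lucas, J. Yepes Nicolás, *On Rogers–Shephard type inequalities for the lattice point enumerator*, Commun. Contemp. Math. 25 (2023), 2250022; arXiv:2111.11533.
- **[AS]** D. Alonso-Gutiérrez, J. Sánchez-Loscertales, *A discrete approach to the functional Zhang's projection inequality*, arXiv:2607.20018 (2026).
- **[GZ]** R. J. Gardner, G. Zhang, *Affine inequalities and radial mean bodies*, Amer. J. Math. 120 (1998), 505–528.
- **[IYZ]** D. Iglesias, J. Yepes Nicolás, A. Zvavitch, *Brunn–Minkowski type inequalities for the lattice point enumerator*, Adv. Math. 370 (2020), 107193.
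- **[LRZ]** D. Langharst, M. Roysdon, A. Zvavitch, *General measure extensions of projection bodies*, Proc. London Math. Soc. 125 (2022); arXiv:2106.13212.
- **[Sch]** R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
- **[Zh]** G. Zhang, *Restricted chord projection and affine inequalities*, Geom. Dedicata 39 (1991), 213–222.
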